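\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\spa}{\operatorname{span}}

\begin{document}

\title[Solidly ergodic Gaussian actions]{A characterization of solidly ergodic Gaussian actions}
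\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a Gaussian action to be solidly ergodic. For an arbitrary orthogonal representation $\pi$ of a countable group, a subrelation of the Gaussian orbit relation has a strongly ergodic component exactly when $\pi$ is non-amenable along it (Theorem A). From this we extend Boutonnet's solid ergodicity theorem to representations which need neither be mixing nor have a tempered tensor power (Theorem B). We then show that no Borel condition can replace our criterion: the representations of $\F_2$ with a solidly ergodic Gaussian action form a complete coanalytic set (Theorem C). In particular, solid ergodicity cannot be tested on subgroups, even for mixing Gaussian actions.
\end{abstract}

\maketitle

\section{Introduction}

A probability measure preserving (\emph{pmp}) equivalence relation $\cR$ on $(X,\mu)$ is \emph{solidly ergodic} (\cite[Section 5]{Ga10}) if every subequivalence relation $\cS\subset\cR$ admits a countable partition $X=X_0\sqcup X_1\sqcup\cdots$ into invariant sets such that $\cS$ is hyperfinite on $X_0$ and strongly ergodic on each of the other pieces. Chifan and Ioana (\cite{CI}) discovered that Bernoulli shifts have this property, by means of Popa's spectral gap rigidity (\cite{Po}).

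Bernoulli shifts with diffuse base belong to a much larger family. Every orthogonal representation $\pi:\Gamma\to\mathcal O(H)$ of a countable group gives a \emph{Gaussian action} $\Gamma\curvearrowright(X,\mu)$, whose orbit relation we denote by $\cR_\pi$. A representation is called \emph{tempered} if it is weakly contained in the regular representation $\lambda$.

\begin{thm}[Boutonnet, {\cite[Theorem A]{Bo}}]\label{boutonnet}
If $\pi$ has a tempered tensor power and is mixing relative to a family of amenable subgroups, then $\cR_\pi$ is solidly ergodic.
\end{thm}

Ding and Peterson (\cite{DP}) later gave a more direct proof, which also relies on a tempered tensor power. In another direction, Cs\'oka, Mester and Pete (\cite{CMP}) and Fr\k{a}czyk (\cite{Fr}) obtained quantitative forms of the Chifan--Ioana theorem. For exact groups, \cite{Fr} extends that theorem to the actions weakly contained in a Bernoulli shift; a Gaussian action of this kind comes from a tempered representation.

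These results give sufficient conditions. Our purpose is to find the exact one, with no assumption on $\Gamma$ or on $\pi$. By a \emph{subrelation} of $\cR_\pi$ we mean a measurable subequivalence relation $\cS$ of the restriction of $\cR_\pi$ to a non-null set $Y\subset X$. It is described by the sets
\[Y_g=\{x\in Y \mid gx\in Y,\ (x,gx)\in\cS\},\qquad g\in\Gamma.\]
A \emph{strongly ergodic component} of $\cS$ is a non-null invariant set on which $\cS$ is strongly ergodic. We use the following version of Bekka's amenability for representations (\cite{Be}).

\begin{defn}\label{def}
Let $\rho$ be a representation of $\Gamma$ on $K$. A \emph{density} is a measurable map $T$ from $X$ to the positive operators on $K$ of trace at most $1$. We put
\[T^g(x)=\rho(g)^*T(gx)\rho(g),\qquad d_g(T)=\int_{Y_g}\|T^g(x)-T(x)\|_1\,d\mu(x).\]
A sequence of densities $(T_n)$ is a \emph{Reiter sequence} if $\int_Y(1-\Tr T_n)\,d\mu\to0$ and $d_g(T_n)\to0$ for all $g\in\Gamma$. We say that $\rho$ is \emph{amenable along} $\cS$ if it has a Reiter sequence.
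\end{defn}

\begin{thma}
Let $\pi$ be any non-zero orthogonal representation of a countable group on a separable real Hilbert space.
\begin{enumerate}
\item A subrelation $\cS$ of $\cR_\pi$ has a strongly ergodic component if and only if $\pi$ is not amenable along $\cS$.
\item The relation $\cR_\pi$ is solidly ergodic if and only if every subrelation along which $\pi$ is amenable is hyperfinite.
\end{enumerate}
\end{thma}

When $\cS$ is the orbit relation of a subgroup $\Lambda$, averaging over $X$ shows that $\pi$ is amenable along $\cS$ exactly when $\pi_{|\Lambda}$ is amenable in Bekka's sense. In that case (1) is the known criterion for strong ergodicity of a Gaussian action (see \cite{KT,PS} and the introduction of \cite{MV}). The difficulty for a general subrelation is that the sets $Y_g$ and the densities depend on the Gaussian variables themselves.

Theorem A yields a sufficient condition which involves only the representation. Denote by $q_k$ the projection of $H^{\otimes k}$ onto the orthogonal complement of the largest tempered subrepresentation of $\pi^{\otimes k}$.

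\begin{thmb}
Assume that $\lim_k\|q_k(\xi_1\otimes\cdots\otimes\xi_k)\|=0$ for every sequence $(\xi_n)$ of unit vectors in $H$. Then $\cR_\pi$ is solidly ergodic. The assumption holds in each of the following cases:
\begin{itemize}
\item some tensor power of $\pi$ is tempered;
\item $\pi=\bigoplus_{i\in I}\pi_i$, and for every sequence $(i_n)$ in $I$ there is $k$ such that $\pi_{i_1}\otimes\cdots\otimes\pi_{i_k}$ is tempered.
\end{itemize}
\end{thmb}

The first case is Theorem \ref{boutonnet} without its mixing assumption. The main gain is in the second case, where $k$ may depend on the sequence.

The criterion in Theorem A quantifies over all subrelations. One would like to replace it by countably many tests, for instance on the tensor powers of $\pi$ or on its restrictions to finitely generated subgroups. Our last result says that this cannot be done.

\begin{thmc}
In the Polish space of faithful representations $\F_2\to\mathcal O(\ell^2_\R)$, the set of those $\pi$ for which $\cR_\pi$ is solidly ergodic is complete coanalytic, hence not Borel. Moreover, $\F_2$ has mixing representations $\pi_1$ and $\pi_2$ such that:
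\begin{enumerate}
\item $\cR_{\pi_1}$ is solidly ergodic, but no tensor power of $\pi_1$ is tempered;
\item the Gaussian action of $\pi_2$ is strongly ergodic on every non-amenable subgroup, but $\cR_{\pi_2}$ is not solidly ergodic.
\end{enumerate}
\end{thmc}

We only deal with equivalence relations. The results of \cite{Bo} on general subalgebras of the crossed product are not addressed here.

\subsection*{About the proofs of the main theorems}
One half of Theorem A(1) follows the idea of Popa's spectral gap argument, as used in \cite{CI,Bo}. Nelson's hypercontractive inequality replaces the intertwining techniques, and no mixing is needed.

For the other half we must turn a Reiter sequence into almost invariant functions. For a constant density $T$ the classical device, in the spirit of \cite{CW,KT}, is the centered quadratic form of $T^{1/2}$. This breaks down when $T(x)$ depends on the coordinates of $x$ on which it acts. We first move the densities to coordinates at ``distance'' about $k$, where they act on a space of dimension $e^{O(k)}$. We then average out their dependence on these coordinates, using a quasicentral approximate unit (compare \cite{Ar}) whose commutators have size $O(1/k)$. A matrix Khintchine inequality shows that the averaging costs only $O(k^{-1/2})$.

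Theorem B refines the tensor power trick of \cite{Si,Bo}. Theorem C is proved by coding trees into actions, a method familiar in ergodic theory from \cite{FRW}.

\subsection*{Structure of the article}
Section 2 collects preliminaries. The two implications of Theorem A(1) are established in Section 3, and Theorems A and B are deduced in Section 4. Section 5 contains the construction behind Theorem C.

\section{Preliminaries}

\subsection{Terminology, notations and conventions}

Hilbert spaces are separable. Representations are orthogonal, and weak containment refers to their complexifications. Temperedness passes to subrepresentations, to direct sums and to tensor products with an arbitrary representation (\cite[Appendix F]{BHV}). In particular, every representation has a largest tempered subrepresentation. By Godement's theorem, $\rho$ is tempered as soon as $g\mapsto\langle\rho(g)\xi,\xi\rangle$ belongs to $\ell^2(\Gamma)$ for a total set of vectors $\xi$.

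For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace norm and the Hilbert--Schmidt norm. The Powers--St\o rmer inequality states that $\|S^{1/2}-T^{1/2}\|_2^2\le\|S-T\|_1$ for positive $S,T$. A density is \emph{supported on} a subspace if the ranges of its values lie in that subspace. Only the values on $Y$ matter in Definition \ref{def}, and a density defined on $Y$ is extended by $0$. Integrals are taken with respect to $\mu$.

\subsection{Strong ergodicity and amenability}

Let $\cS$ be a subrelation on $Y$. A uniformly bounded sequence $(v_n)$ of measurable maps from $Y$ to a Hilbert space is \emph{asymptotically invariant} if $\int_{Y_g}\|v_n(gx)-v_n(x)\|^2\to0$ for all $g$. It is \emph{trivial} if $\iint_{Y\times Y}\|v_n(x)-v_n(x')\|^2\to0$. The relation $\cS$ is strongly ergodic if all asymptotically invariant sequences of indicator functions are trivial. As is well known, one may equivalently use complex-valued functions.

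\begin{lem}\label{vectors}
If $\cS$ is strongly ergodic, every asymptotically invariant sequence $(v_n)$ with values in the unit ball of a real Hilbert space is trivial.
\end{lem}
\begin{proof}
Let $\omega$ be a standard Gaussian process indexed by the Hilbert space, and put $f_{n,\omega}(x)=\exp(i\langle\omega,v_n(x)\rangle)$. With $t=\|v_n(x)-v_n(x')\|^2\le4$, we have
\[\E_\omega|f_{n,\omega}(x)-f_{n,\omega}(x')|^2=2(1-e^{-t/2})\in[t/4,t].\]
So for each $g$, the integral $\int_{Y_g}|f_{n,\omega}\circ g-f_{n,\omega}|^2$ tends to $0$ in probability. If $(v_n)$ is not trivial then, along a subsequence, $\iint|f_{n,\omega}(x)-f_{n,\omega}(x')|^2\geq c$ with probability at least $c$, for some $c>0$. Suitable samples $\omega_n$ then give a non-trivial asymptotically invariant sequence $(f_{n,\omega_n})$.
\end{proof}

The next lemma is standard.

\begin{lem}\label{tempered}
If a tempered representation is amenable along $\cS$, then $\cS$ is hyperfinite. If $\Gamma\curvearrowright X$ is essentially free and $\cS$ is hyperfinite, then $\lambda$ is amenable along $\cS$.
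\end{lem}
\begin{proof}
Let $(T_n)$ be a Reiter sequence for a tempered representation $\rho$. Regard $\eta_n(x)=T_n(x)^{1/2}$ as a vector for the tempered representation $\sigma=\rho\otimes\rho$. By Powers--St\o rmer,
\begin{equation}\label{aiv}
\int_Y\big|\|\eta_n(x)\|^2-1\big|\to0,\qquad\int_{Y_g}\|\eta_n(gx)-\sigma(g)\eta_n(x)\|^2\to0.
\end{equation}
After an approximation in $L^2$, we may assume that each $\eta_n$ takes finitely many values $\zeta_1,\dots,\zeta_m$. The positive functional on $M_m(C^*_\lambda(\Gamma))$ defined by $(\zeta_1,\dots,\zeta_m)$ is a weak$^*$ limit of sums of vector functionals on $\ell^2(\Gamma)^m$. So the coefficients $\langle\sigma(g)\zeta_i,\zeta_j\rangle$ can be approximated simultaneously in a multiple of $\lambda$. We may therefore assume that \eqref{aiv} holds with $\sigma$ the left translation on $\ell^2(\Gamma;\ell^2)$.

Fix an enumeration of $\Gamma$. For $x\in Y$ and $z\in\Gamma x$, let $r(x,z)=gz$, where $g$ is the first element with $gz\in[x]_\cS$. This point depends only on $z$ and $[x]_\cS$. The measures
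\[\nu_x^n=\sum_{h\in\Gamma}\|\eta_n(x)(h)\|^2\,\delta_{r(x,h^{-1}x)}\]
are carried by $[x]_\cS$. By \eqref{aiv}, their masses tend to $1$ in $L^1(Y)$, and $\int_{Y_g}\|\nu^n_{gx}-\nu^n_x\|\to0$ in total variation. This is Reiter's condition for $\cS$, which implies hyperfiniteness by \cite{CFW}.

For the second statement, write $\cS$ as an increasing union of finite relations $\cS_n$. Let $T_n(x)$ be the projection onto $\ell^2(\{h\mid h^{-1}x\in[x]_{\cS_n}\})$, divided by its rank. Then $T_n^g(x)=T_n(x)$ whenever $(x,gx)\in\cS_n$.
\end{proof}

\subsection{Gaussian actions}

We refer to \cite{Ja,PS} for this material. The standard probability space $(X,\mu)$ is generated by a centered Gaussian process $x\mapsto\langle x,\xi\rangle$, $\xi\in H$, whose covariance is the inner product of $H$. The action is determined by $\langle gx,\pi(g)\xi\rangle=\langle x,\xi\rangle$. It is essentially free when $\pi$ is faithful. As a representation, $L^2_\R(X)$ is the symmetric Fock space $\bigoplus_{m\ge0}H^{\odot m}$. For a subspace $W\subset H$, we write $\cF(W)$ for the $\sigma$-algebra generated by the variables $\langle x,\xi\rangle$, $\xi\in W$. Orthogonal subspaces give independent $\sigma$-algebras.

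A self-adjoint contraction $u$ on $H$ defines a measure preserving map $X\times X\to X$, $(x,y)\mapsto x_u$, by
\[\langle x_u,\xi\rangle=\langle x,u\xi\rangle+\langle y,(1-u^2)^{1/2}\xi\rangle.\]
When $u$ is a scalar $r\in(0,1)$ this map is $\Gamma$-equivariant; it is the usual malleable deformation of the action. The formula $P_uf(x)=\int f(x_u)\,d\mu(y)$ defines a symmetric Markov operator, which we also apply to densities. It acts as $u^{\otimes m}$ on $H^{\odot m}$, so $u\mapsto P_u$ is strongly continuous. If $u$ has range in $W$, then $P_uf$ is $\cF(W)$-measurable and $P_uf=P_u\E[f\,|\,\cF(W)]$. For a density $T$ we have
\begin{equation}\label{covariance}
(P_uT)^g=P_{u^g}(T^g),\qquad\text{where }u^g=\pi(g)^*u\pi(g).
\end{equation}

For $B\subset X$ put $\Delta_u(B)=\|P_u1_B-1_B\|_{L^1}$. Then $\Delta_r(B)\to0$ as $r\to1$. By symmetry of $P_u$,
\begin{equation}\label{local}
\int_BP_uf\le\int_Bf+\|f\|_\infty\,\Delta_u(B)\qquad\text{for bounded }f\ge0.
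\end{equation}

Nelson's inequality (\cite{Ne}) states that $\|P_rf\|_{L^2}\le\|f\|_{L^{1+r^2}}$. We use it as follows.

\begin{lem}\label{small}
Let $0<r<1$.
\begin{enumerate}
\item If $B_1,\dots,B_m$ are disjoint sets of measure at most $\varepsilon$, then $\sum_i\|P_r1_{B_i}\|_{L^2}^2\le\varepsilon^{(1-r^2)/(1+r^2)}$.
\item Let $\phi$ be a measurable map from $Y\subset X$ to a standard Borel space, whose distribution has no atom. Then $\phi(x)\neq\phi(x_r)$ for almost every $(x,y)$ such that $x,x_r\in Y$.
\end{enumerate}
\end{lem}
\begin{proof}
The sum in (1) is at most $\sum_i\mu(B_i)^{2/(1+r^2)}$, which gives the bound. For (2), partition $Y$ into $\phi$-measurable sets $B_i$ of measure at most $\varepsilon$. The set of pairs with $x,x_r\in Y$ and $\phi(x)=\phi(x_r)$ has measure at most $\sum_i\langle P_r1_{B_i},1_{B_i}\rangle=\sum_i\|P_{\sqrt r}1_{B_i}\|_{L^2}^2$. By (1), this tends to $0$ with $\varepsilon$.
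\end{proof}

\section{A strong ergodicity criterion for subrelations}

Throughout this section, $\cS$ is a subrelation of $\cR_\pi$ on a set $Y$, and densities refer to $\pi$.

\subsection{Reiter sequences from the deformation}

\begin{prop}\label{easy}
If $\cS$ has no strongly ergodic component, then $\pi$ is amenable along $\cS$.
\end{prop}
\begin{proof}
\emph{Claim.} For every finite $F\subset\Gamma$ and $\varepsilon>0$, there is a finite partition of $Y$ into cells of measure at most $\varepsilon$ such that, for each $g\in F$, the set of $x\in Y_g$ for which $x$ and $gx$ lie in different cells has measure at most $\varepsilon$.

We can cut $Y$ into finitely many invariant sets, each of which is ergodic or has measure at most $\varepsilon$. So it is enough to treat an ergodic $\cS$. Since it is not strongly ergodic, there are asymptotically invariant sets $B_n\subset Y$ with $\mu(B_n)/\mu(Y)\to c\in(0,1)$. Every weak limit point of $(1_{B_n})$ is invariant, so $1_{B_n}\to c$ weakly on $Y$. Fix $k$ with $\max(c,1-c)^k<\varepsilon$, and choose $n_1,\dots,n_k$ successively large. The cells of the partition generated by $B_{n_1},\dots,B_{n_k}$ have measures close to the numbers $c^j(1-c)^{k-j}\mu(Y)$, and the partition is as nearly invariant as we wish. This proves the claim.

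Fix $r\in(0,1)$. If $f=\sum_i\pm1_{C_i}$ with independent uniform signs on the cells $C_i$ of a partition, then $\E\|P_rf\|_{L^2}^2=\sum_i\|P_r1_{C_i}\|_{L^2}^2$. By the claim and Lemma \ref{small}(1), there is therefore an asymptotically invariant sequence of real functions $f_n$ with $|f_n|=1_Y$ and $\|P_rf_n\|_{L^2}\to0$.

Let $\zeta_n(x)\in L^2_\R(X)\ominus\R$ be the function $y\mapsto f_n(x_r)-P_rf_n(x)$, and let $\sigma$ be the Koopman representation. Then
\begin{align*}
\|\zeta_n(x)\|^2&=P_r1_Y(x)-(P_rf_n(x))^2\le1,\\
\|\sigma(g)^*\zeta_n(gx)-\zeta_n(x)\|^2&\le P_r(|f_n\circ g-f_n|^2)(x).
\end{align*}
As a representation, $L^2_\R(X)\ominus\R$ is contained in $H\otimes K$, where $K=\bigoplus_{m\ge0}H^{\otimes m}$. View $\zeta_n(x)$ as a Hilbert--Schmidt operator from $K$ to $H$, and put $T_n(x)=\zeta_n(x)\zeta_n(x)^*$. Then $\Tr T_n(x)=\|\zeta_n(x)\|^2$ and $\|T_n^g(x)-T_n(x)\|_1\le2\|\sigma(g)^*\zeta_n(gx)-\zeta_n(x)\|$. By \eqref{local} and the Cauchy--Schwarz inequality,
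\[\limsup_n\int_Y(1-\Tr T_n)\le\Delta_r(Y),\qquad\limsup_nd_g(T_n)\le4\Delta_r(Y_g)^{1/2}.\]
A diagonal argument as $r\to1$ produces a Reiter sequence.
\end{proof}

\subsection{Two lemmas on densities}

We first show that a Reiter sequence can be pushed away from every finite dimensional subspace.

\begin{lem}\label{escape}
Assume that $\cS$ is ergodic and that $\pi$ is amenable along $\cS$. Then there is a Reiter sequence $(T_n)$ such that $\int_Y\Tr(pT_n)\to0$ for every finite rank projection $p$ on $H$.
\end{lem}
\begin{proof}
By an \emph{invariant bundle} we mean a measurable field $(E(x))_{x\in Y}$ of finite rank projections such that $E^g=E$ almost everywhere on $Y_g$, for all $g$. Its rank is constant, by ergodicity. If there are invariant bundles $E_n$ of rank $m_n\to\infty$, take $T_n=E_n/m_n$. Otherwise, fix an invariant bundle $E$ of maximal rank, possibly $E=0$.

\emph{Claim.} There is a Reiter sequence with $T_nE=0$.

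If $E=0$, this is our assumption. Suppose that $E\ne0$. We first check that the distribution of $E$ has no atom. Assume that $E$ equals a fixed projection $E_0$ on a non-null set $Y_0$, and let $(e_i)$ be an orthonormal basis of the range of $E_0$. If $x\in Y_g$ and $x,gx\in Y_0$, then $\pi(g)$ commutes with $E_0$. Hence the function $\sum_i\langle x,e_i\rangle^2$ is invariant under the ergodic relation $\cS_{|Y_0}$, and so is constant on $Y_0$. This is impossible, because a $\chi^2$ distribution has no atom.

For distinct projections $e,e'$ of the same finite rank, the positive operator $(1-e)e'(1-e)$ is non-zero. Denote by $\Theta(e,e')$ its multiple of trace $1$. By Lemma \ref{small}(2), we may define
\[S_r(x)=\int_{\{y\,\mid\, x_r\in Y\}}\Theta(E(x),E(x_r))\,d\mu(y),\qquad x\in Y.\]
Then $S_rE=0$ and $\Tr S_r=P_r1_Y$ on $Y$. After the change of variable $y\mapsto gy$, the integrand defining $S_r^g(x)$ agrees with the one defining $S_r(x)$ whenever $x$ and $x_r$ both lie in $Y_g$. Thus $d_g(S_r)\le2\Delta_r(Y_g)$. Letting $r\to1$ proves the claim.

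Let $T$ be a weak limit point of such a sequence $(T_n)$ in the Hilbert space of square integrable Hilbert--Schmidt fields on $Y$. Then $T\geq0$, $TE=0$ and $T^g=T$ on $Y_g$. For $c>0$, the field $E+1_{[c,\infty)}(T)$ is an invariant bundle. The maximality of $E$ forces $T=0$. So $T_n\to0$ weakly, which gives the lemma.
\end{proof}

The second lemma controls the dependence of $P_uT$ on $u$. What matters is that the bound involves only the operator norm of $u-u'$ and the logarithm of the size of $T$. It is a matrix analogue of the fact that $k$ bits of communication cannot estimate a Gaussian correlation to a precision better than about $k^{-1/2}$ (\cite{HLPS}). We use the matrix Khintchine inequality in the following form (\cite[Theorem 4.1.1]{Tr}): if $c_j\in M_N(\R)$ are symmetric and the $y_j$ are independent standard Gaussian variables, then
\begin{equation}\label{khintchine}
\E\Big\|\sum_jy_jc_j\Big\|\le\sqrt{2\log(2N)}\ \Big\|\sum_jc_j^2\Big\|^{1/2}.
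\end{equation}

\begin{lem}\label{perturbation}
Let $u,u'$ be self-adjoint finite rank operators on $H$, of norm at most $r\in(0,1)$. Let $T:X\to M_N(\R)$ be measurable, with $T(x)\ge0$ and $\Tr T(x)\le1$. Then
\[\int_X\|P_{u'}T-P_uT\|_1\le\frac{\|u'-u\|}{1-r}\sqrt{2\log(2N)}.\]
\end{lem}
\begin{proof}
Conditioning on $\cF(W)$, for a finite dimensional $W$ containing the ranges of $u$ and $u'$, we may assume that $X=\R^m$. Let $b:X\to M_N(\R)$ be a measurable field of symmetric contractions. Put $u_s=(1-s)u+su'$ and $I(s)=\int\Tr(b\,P_{u_s}T)$. By duality, it suffices to prove the stated bound for $|I'(s)|$, $0<s<1$.

Let $(x_0,z_0)$ be jointly Gaussian standard vectors of $\R^m$ with cross-covariance $u_s/r$. Let $y,y'$ be standard Gaussian vectors, independent of each other and of $(x_0,z_0)$. The vectors
\[x=\sqrt r\,x_0+\sqrt{1-r}\,y,\qquad z=\sqrt r\,z_0+\sqrt{1-r}\,y'\]
are standard, with cross-covariance $u_s$. Hence $I(s)=\E\Tr(\tilde b(x_0)\tilde T(z_0))$, where $\tilde b(x_0)=\E_y\,b(x)$ and $\tilde T(z_0)=\E_{y'}T(z)$. These two functions do not depend on $s$, and they are smooth with bounded derivatives. With $\kappa=\sqrt{r/(1-r)}$ and $b_i(x_0)=\E_y[y_i\,b(x)]$, we have
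\[\partial_i\tilde b=\kappa\,b_i,\qquad\partial_j\tilde T(z_0)=\kappa\,\E_{y'}[y_j'\,T(z)].\]
Put $c_j=\sum_i(u'-u)_{ij}\,b_i$. Differentiating the Gaussian expectation with respect to the covariance gives
\[I'(s)=\frac1r\sum_{i,j}(u'-u)_{ij}\,\E\Tr\big(\partial_i\tilde b(x_0)\,\partial_j\tilde T(z_0)\big)=\frac1{1-r}\,\E\Tr\Big(\sum_jy'_j\,c_j(x_0)\,T(z)\Big).\]
Since $\|T(z)\|_1\le1$, we get $|I'(s)|\le(1-r)^{-1}\,\E\|\sum_jy_j'c_j(x_0)\|$.

For $v\in\R^N$, Bessel's inequality gives $\sum_i\|b_iv\|^2\le\E_y\|b(x)v\|^2\le\|v\|^2$. Therefore $\sum_j\|c_jv\|^2\le\|u'-u\|^2\|v\|^2$, that is, $\|\sum_jc_j^2\|\le\|u'-u\|^2$. As $y'$ is independent of $x_0$, we conclude by applying \eqref{khintchine} conditionally on $x_0$.
\end{proof}

\subsection{Almost invariant functions from Reiter sequences}

We fix a filtration of $H$ with at most exponential growth. Write $\Gamma=\{g_1,g_2,\dots\}$, allowing repetitions. Let $\ell(g)$ be the least value of $i_1+\cdots+i_m$ over all expressions $g=g_{i_1}^{\pm1}\cdots g_{i_m}^{\pm1}$, $m\geq 0$. There are $2\cdot3^{j-1}$ expressions of total weight $j\ge1$, so at most $3^k$ elements satisfy $\ell(g)\le k$. Choose a total sequence $(\xi_i)_{i\ge1}$ in $H$ and put
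\[W_k=\spa\{\pi(g)\xi_i\mid\ell(g)+i\le k\},\qquad k\geq 0.\]
These spaces increase, their union is dense, and
\[\dim W_k\le3^k,\qquad\pi(g)W_k\subset W_{k+\ell(g)}.\]

Let $p_k$ be the projection onto $W_k\ominus W_{k-1}$, and let $L=\sum_{k\geq1}kp_k$. We have $p_j\pi(g)p_k=0$ when $|j-k|>\ell(g)$. Thus $\pi(g)$ is the sum of the contractions $\sum_kp_{k+m}\pi(g)p_k$, for $|m|\le\ell(g)$. If $\varphi$ is a bounded Lipschitz function, the commutator of $\varphi(L)$ with the $m$-th of them has norm at most $|m|\Lip(\varphi)$. Hence, with $C_g=\ell(g)(\ell(g)+1)$,
\begin{equation}\label{quasicentral}
\|\varphi(L)^g-\varphi(L)\|\le C_g\Lip(\varphi).
\end{equation}

\begin{thm}\label{hard}
If $\cS$ is strongly ergodic, then $\pi$ is not amenable along $\cS$.
\end{thm}
\begin{proof}
Suppose that $\pi$ is amenable along $\cS$, and let $(T_n)$ be given by Lemma \ref{escape}. We improve this sequence twice, and then contradict strong ergodicity.

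\medskip
{\sc Step 1.} There are integers $k_n\to\infty$ and a Reiter sequence $(S_n)$ such that $S_n$ is supported on $W_{16k_n}\ominus W_{4k_n}$.

Fix a Lipschitz function $\chi:\R\to[0,1]$ vanishing outside $(1/2,2)$, such that $\sum_{j\geq0}\chi(2^{-j}t)^2=1$ for $t\ge1$. Put
\[\chi_j=\chi(2^{-j}L),\qquad T_{n,j}=\chi_jT_n\chi_j,\qquad t_{n,j}=\Tr T_{n,j}.\]
Then $\sum_jt_{n,j}=\Tr T_n$. Each $\chi_j$ has finite rank, so $\int_Yt_{n,j}\to0$ for fixed $j$. For a self-adjoint trace class operator $A$ we have $\sum_j\|\chi_jA\chi_j\|_1\le\|A\|_1$, as one sees by splitting $A$ into its positive and negative parts. Since $T_{n,j}^g=\chi_j^gT_n^g\chi_j^g$, inequality \eqref{quasicentral} gives, for every $J$,
\[\sum_jd_g(T_{n,j})\le2\sum_{j<J}\int_Yt_{n,j}+d_g(T_n)+2C_g\Lip(\chi)\sum_{j\ge J}2^{-j}.\]
Thus $\sum_jd_g(T_{n,j})\to0$ as $n\to\infty$. Note also that this sum is at most $2$.

In particular, the maps $v_n=(t_{n,j}^{1/2})_j$ from $Y$ to the unit ball of $\ell^2_\R$ are asymptotically invariant. They form a trivial sequence, by Lemma \ref{vectors}. Let $m_{n,j}$ be the mean of $t_{n,j}$ over $Y$. From $\sum_j|t_{n,j}(x)-t_{n,j}(x')|\le2\|v_n(x)-v_n(x')\|$ we get $\sum_j\int_Y|t_{n,j}-m_{n,j}|\to0$. So the numbers
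\[c_{n,j}=\int_Y|t_{n,j}-m_{n,j}|+\sum_{i\geq1}2^{-i}d_{g_i}(T_{n,j})\]
satisfy $\sum_jc_{n,j}\to0$, whereas $\sum_{j\ge J}m_{n,j}\to1$ for every $J$. After discarding finitely many $n$, we can therefore choose $j_n\to\infty$ with $j_n\ge3$, $m_{n,j_n}>0$ and $c_{n,j_n}/m_{n,j_n}\to0$.

The fields $U_n=T_{n,j_n}/m_{n,j_n}$ satisfy $\int_Y|\Tr U_n-1|\to0$ and $d_g(U_n)\to0$ for all $g$. The densities $S_n=U_n/\max(1,\Tr U_n)$ satisfy $\int_Y\|S_n-U_n\|_1\to0$, so they form a Reiter sequence. They have the required support for $k_n=2^{j_n-3}$.

\medskip
{\sc Step 2.} There is a Reiter sequence $(R_n)$ such that $R_n$ is $\cF(W_{2k_n})$-measurable and supported on $W_{16k_n}\ominus W_{4k_n}$.

Let $\varphi_n$ equal $1$ on $[0,k_n]$, vanish on $[2k_n,\infty)$ and be affine in between. Fix $r\in(0,1)$ and put $u_n=r\varphi_n(L)$. The density $P_{u_n}S_n$ has the required measurability and support. By \eqref{covariance},
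\[(P_{u_n}S_n)^g-P_{u_n}S_n=(P_{u_n^g}-P_{u_n})(S_n^g)+P_{u_n}(S_n^g-S_n).\]
The density $S_n^g$ is supported on the fixed space $\pi(g)^*W_{16k_n}$, of dimension at most $3^{16k_n}$. Also $\|u_n^g-u_n\|\le C_g/k_n$, by \eqref{quasicentral}. We apply Lemma \ref{perturbation} to the first term and \eqref{local} to the second:
\[d_g(P_{u_n}S_n)\le\frac{C_g\sqrt{2\log(2\cdot3^{16k_n})}}{(1-r)\,k_n}+d_g(S_n)+2\Delta_{u_n}(Y_g).\]
The first two terms on the right tend to $0$. Since $u_n\to r$ strongly, we obtain $\limsup_nd_g(P_{u_n}S_n)\le2\Delta_r(Y_g)$. In the same way, \eqref{local} gives $\limsup_n\int_Y(1-\Tr P_{u_n}S_n)\le\Delta_r(Y)$. So we may take $R_n=P_{r_n\varphi_n(L)}S_n$, where $r_n\to1$ slowly enough.

\medskip
{\sc Step 3.} Construction of a non-trivial asymptotically invariant sequence.

For a self-adjoint operator $A$ supported on a finite dimensional space with orthonormal basis $(e_i)$, put
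\[Q(A,x)=\sum_{i,j}\langle Ae_i,e_j\rangle\langle x,e_i\rangle\langle x,e_j\rangle-\Tr A.\]
This expression is linear in $A$, and $Q(A,gx)=Q(\pi(g)^*A\pi(g),x)$. If $(a_i)$ are the eigenvalues of $A$, then
\begin{equation}\label{chaos}
\int Q(A,x)^2=2\|A\|_2^2,\qquad\Big|\int e^{iQ(A,x)}\Big|=\prod_i(1+4a_i^2)^{-1/4}\le(1+4\|A\|_2^2)^{-1/4}.
\end{equation}
Put $A_n=R_n^{1/2}$, $f_n(x)=\exp(iQ(A_n(x),x))$ and $\cF_n=\cF(W_{3k_n})$. For every $B\subset X$, we have $\E[1_B\,|\,\cF_n]\to1_B$ in $L^1$. Hence, for any uniformly bounded functions $h_n$,
\begin{equation}\label{martingale}
\int_Bh_n-\int_B\E[h_n\,|\,\cF_n]\to0.
\end{equation}

Fix $g$, and take $n$ such that $k_n\geq\ell(g)$. Then $\pi(g)^*W_{2k_n}\subset W_{3k_n}$ and $\pi(g)W_{3k_n}\subset W_{4k_n}$. So both $A_n$ and $A_n^g$ are $\cF_n$-measurable and supported on $W_{17k_n}\ominus W_{3k_n}$. The Gaussian variables indexed by this last space are independent of $\cF_n$, so \eqref{chaos} applies conditionally on $\cF_n$. As $f_n(gx)=\exp(iQ(A_n^g(x),x))$, we obtain
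\begin{align*}
\E\big[|f_n\circ g-f_n|^2\,\big|\,\cF_n\big]&\le2\|A_n^g-A_n\|_2^2\le2\|R_n^g-R_n\|_1,\\
\big|\E[f_n\,|\,\cF_n]\big|&\le(1+4\Tr R_n)^{-1/4}.
\end{align*}
By \eqref{martingale}, the first line shows that $(f_n)$ is asymptotically invariant. The second shows that $\limsup_n|\int_Yf_n|\le5^{-1/4}\mu(Y)$. Since $|f_n|=1$, the sequence is not trivial. This contradicts strong ergodicity.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem A]
A Reiter sequence for $\cS$ is also one for the restriction of $\cS$ to any non-null invariant set. So (1) is the conjunction of Proposition \ref{easy} and Theorem \ref{hard}.

Assume that $\cR_\pi$ is solidly ergodic and that $\pi$ is amenable along $\cS$. Extend $\cS$ by the equality relation outside $Y$, and decompose it. By (1), no non-null strongly ergodic piece lies in $Y$. Thus $\cS$ is hyperfinite.

Conversely, assume the condition in (2), and let $\cS$ be a subrelation on $X$. Its strongly ergodic components are atoms of the algebra of invariant sets. So they are disjoint and there are at most countably many. Let $X_0$ be the complement of their union. If $X_0$ is not null, then $\pi$ is amenable along $\cS_{|X_0}$ by (1), and $\cS_{|X_0}$ is hyperfinite by assumption.
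\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\rho$ be the direct sum over $k$ of the largest tempered subrepresentations of $\pi^{\otimes k}$. By Theorem A and Lemma \ref{tempered}, it suffices to prove that $\rho$ is amenable along $\cS$ whenever $\pi$ is.

Fix a finite set $F\subset\Gamma$ and $\varepsilon>0$. Passing to a subsequence, we find a Reiter sequence $(T_n)$ for $\pi$ with $\sum_n\int_Y(1-\Tr T_n)<\varepsilon$ and $\sum_nd_g(T_n)<\varepsilon$ for $g\in F$. By telescoping, the density $U_k=T_1\otimes\cdots\otimes T_k$ for $\pi^{\otimes k}$ satisfies $\int_Y(1-\Tr U_k)<\varepsilon$ and $d_g(U_k)<\varepsilon$, for all $k$ and all $g\in F$.

Fix $x\in Y$. Diagonalizing the operators $T_n(x)$, we find independent random unit vectors $\xi_n$ with $T_n(x)\le\E[\langle\,\cdot\,,\xi_n\rangle\xi_n]$. By dominated convergence,
\[\Tr(q_kU_k(x))\le\E\|q_k(\xi_1\otimes\cdots\otimes\xi_k)\|^2\to0.\]
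So $\int_Y\Tr(q_kU_k)<\varepsilon$ for some $k$. As $q_k$ commutes with $\pi^{\otimes k}$, the field $V=(1-q_k)U_k(1-q_k)$ is a density for $\rho$ with $\int_Y(1-\Tr V)<2\varepsilon$ and $d_g(V)<\varepsilon$ for $g\in F$. Hence $\rho$ is amenable along $\cS$.

Of the two listed cases, the first is a special case of the second. In the second, let $(\xi_n)$ be unit vectors, with components $\xi_{n,i}$. Choose independent random indices $i_n$, where $i_n=i$ with probability $\|\xi_{n,i}\|^2$. Then $\|q_k(\xi_1\otimes\cdots\otimes\xi_k)\|^2$ is at most the probability that $\pi_{i_1}\otimes\cdots\otimes\pi_{i_k}$ is not tempered. These events decrease with $k$, and their intersection is empty.
\end{proof}

\section{The case of the free group}

In this section $\Gamma=\F_2$, with free generators $a_1,a_2$ and word length $|\cdot|$. To every tree on $\N$ we attach a representation, whose Gaussian action is solidly ergodic exactly when the tree has no infinite branch.

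\subsection{A family of finite graphs}

Let $Z$ be a finite $\Gamma$-set. Its \emph{edges} are the pairs $(z,a)$ with $a\in\{a_1,a_2\}$, and the edge $(z,a)$ joins $z$ to $az$. A \emph{marked graph} is such a set $Z$ in which every edge has been declared open or closed. An element $g$ with reduced word $b_n\cdots b_1$ is \emph{readable from} $z$ if the corresponding path $z,b_1z,b_2b_1z,\dots,gz$ uses only open edges. Denote by $\cL(Z)$ the set of elements readable from some vertex. It is stable under taking subwords.

\begin{lem}\label{graphs}
For every $\delta\in(0,1)$, there are an integer $k$ and marked graphs $Z_1,Z_2,\dots$ such that:
\begin{itemize}
\item $Z_i$ has at most $\delta|Z_i|$ closed edges;
\item the set $\cL_I=\bigcap_{i\in I}\cL(Z_i)$ is finite whenever $|I|=k$.
\end{itemize}
\end{lem}
\begin{proof}
Put $\theta=1-\delta/4$ and $\cL_\emptyset=\Gamma$. Let $N_n(I)$ be the number of elements of length $n$ in $\cL_I$. This sequence is submultiplicative, so $\omega(I)=\lim_nN_n(I)^{1/n}$ exists. We have $\omega(\emptyset)=3$, and $\cL_I$ is finite as soon as $\omega(I)<1$. We construct the graphs inductively, so that
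\begin{equation}\label{growth}
\omega(I\cup\{i\})\le\sqrt\theta\,\omega(I)\qquad\text{for all }I\subset\{1,\dots,i-1\}.
\end{equation}
Any $k$ with $3\theta^{k/2}<1$ will then do.

Suppose that $Z_1,\dots,Z_{i-1}$ are given, and put $C=2^{i+2}/\delta$. Choose $n$ so large that $M_I=C\theta^nN_n(I)$ satisfies $M_I^{1/n}\le\sqrt\theta\,\omega(I)$ for all $I\subset\{1,\dots,i-1\}$. (If $\omega(I)=0$, then $N_n(I)=0$ for large $n$.) Let $Z_i$ be a finite quotient of $\Gamma$ whose kernel contains no non-trivial element of length at most $n$. A reduced path of length $n$ in $Z_i$ then uses $n$ distinct edges.

Open each edge independently with probability $\theta$. The expected number of elements of $\cL_I$ of length $n$ which are readable from a given vertex is $\theta^nN_n(I)$. Call the vertex \emph{bad} if the actual number exceeds $M_I$ for some $I$. By Markov's inequality, this has probability at most $2^{i-1}/C=\delta/8$. Now close all edges incident to a bad vertex. The expected number of closed edges is at most $2|Z_i|\delta/4+4|Z_i|\delta/8=\delta|Z_i|$. We fix an outcome which obeys this bound.

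In the resulting graph, at most $M_I$ elements of $\cL_I$ of length $n$ are readable from any given vertex. Cutting words into blocks of length $n$ gives $N_{nm}(I\cup\{i\})\le|Z_i|M_I^m$ for all $m$. This proves \eqref{growth}.
\end{proof}

\subsection{The representation associated to a tree}

Let $Z$ be a marked graph and let $0<r<1$. In $\Gamma\times Z$, join $(ga,z)$ to $(g,az)$ for each $g\in\Gamma$ and each open edge $(z,a)$. The map $(g,z)\mapsto(g,gz)$ embeds this graph in a disjoint union of Cayley trees, so it is a forest. By \cite{Ha}, the kernel $r^{d(\cdot,\cdot)}$ is positive definite, where $d$ is the path distance and $r^\infty=0$. It is invariant under left translation of the first coordinate. We obtain a representation $\rho_{Z,r}$, generated by vectors $(\xi_z)_{z\in Z}$, such that
\begin{equation}\label{coefficients}
\langle\rho_{Z,r}(g)\xi_z,\xi_{z'}\rangle=
\begin{cases}r^{|g|}&\text{if $gz=z'$ and $g$ is readable from $z$,}\\0&\text{otherwise.}\end{cases}
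\end{equation}
In particular the $\xi_z$ are orthonormal, and $\rho_{Z,r}$ is mixing, hence infinite dimensional.

For $n\geq1$, apply Lemma \ref{graphs} with $\delta_n=2^{-n}/12$. This gives an integer $k(n)$ and marked graphs $Z_{n,i}$, $i\in\N=\{1,2,\dots\}$. For $s=(s_1,\dots,s_n)\in\N^n$, let
\[Z_s=Z_{1,s_1}\times\cdots\times Z_{n,s_n},\]
with the diagonal action. An edge of $Z_s$ is open if it is open in every coordinate.

Put $m=|Z_{n,s_n}|$, and choose $r_s\in(1-1/n,1)$ with the following property.
\begin{itemize}
\item[$(*)$] Let $(\alpha_w,\beta_w)$, $1\le w\le m$, be independent Gaussian pairs with standard marginals. Assume that their correlation is $r_s$ for $w$ in a set $O$ with $|O|\ge(1-\delta_n)m$, and is $0$ for $w\notin O$. Then, with probability at least $1-3\delta_n$, the families $(\alpha_w)$ and $(\beta_w)$ attain their maximum at the same index, and this index is in $O$.
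\end{itemize}
To see that this is possible, first replace $r_s$ by $1$. There are then $2m-|O|$ independent variables, and the event occurs when the largest of them is indexed by $O$. This has probability $|O|/(2m-|O|)\geq1-2\delta_n$. By continuity, $(*)$ holds for $r_s$ close to $1$. We set $\pi_s=\rho_{Z_s,r_s}$, acting on a space $H_s$.

\begin{lem}\label{products}
\begin{enumerate}
\item Every $\pi_s$ has a tempered tensor power.
\item If $s^1,\dots,s^{k(n)}$ have length at least $n$ and pairwise distinct $n$-th entries, then $\pi_{s^1}\otimes\cdots\otimes\pi_{s^{k(n)}}$ is tempered.
\end{enumerate}
\end{lem}
\begin{proof}
In a product $\pi_{s^1}\otimes\cdots\otimes\pi_{s^k}$, the vectors $\bigotimes_j\pi_{s^j}(h_j)\xi_{z_j}$ form a total set. It suffices to show that their coefficients
\[\psi(g)=\prod_{j=1}^k\langle\pi_{s^j}(h_j^{-1}gh_j)\xi_{z_j},\xi_{z_j}\rangle\]
are square summable. Put $c=\max_j|h_j|$.

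If all $s^j$ equal $s$, then $|\psi(g)|\le r_s^{k(|g|-2c)}$. This is square summable when $3r_s^{2k}<1$, which proves (1).

In the situation of (2), suppose that $\psi(g)\neq0$ and $|g|>2c$. Remove $c$ letters from each end of $g$. The remaining word is a subword of the reduced form of each $h_j^{-1}gh_j$. By \eqref{coefficients}, it belongs to $\bigcap_j\cL(Z_{s^j})\subset\bigcap_j\cL(Z_{n,s^j_n})$, which is finite. So $\psi$ has finite support.
\end{proof}

A \emph{tree} is a set $\cT$ of finite sequences in $\N$ which is stable under taking initial segments. It is \emph{well-founded} if it has no infinite branch. For each non-empty $s$, fix a copy $\lambda_s$ of the regular representation on $H_s$. Define
\[\pi_\cT=\lambda\oplus\bigoplus_{\emptyset\ne s\in\cT}\pi_s\oplus\bigoplus_{\emptyset\neq s\notin\cT}\lambda_s.\]
These representations are faithful and mixing. They all act on the same Hilbert space, and they depend continuously on $\cT$ for the product topology on trees.

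\begin{prop}\label{reduction}
The relation $\cR_{\pi_\cT}$ is solidly ergodic if and only if $\cT$ is well-founded.
\end{prop}
\begin{proof}
Assume that $\cT$ is well-founded. We check the second case of Theorem B. It is enough to show that every sequence of summands has a finite subfamily with tempered tensor product. This is clear if one of the summands is regular, so consider a sequence $(\pi_{s^j})_j$ with $s^j\in\cT$. If some $s$ occurs infinitely often, apply Lemma \ref{products}(1). Otherwise the initial segments of the $s^j$ form an infinite well-founded tree. By K\"onig's lemma, one of its nodes has infinitely many children. So for some $n$, the $n$-th entries of the $s^j$ take infinitely many values, and Lemma \ref{products}(2) applies.

Assume now that $\cT$ has a branch $(i_1,i_2,\dots)$, and put $s(n)=(i_1,\dots,i_n)$. We define maps $\phi_n:X\to Z_{s(n)}$ by induction, starting from the one-point graph $Z_{s(0)}$ with both edges open. Given $\phi_{n-1}(x)=z$, put $\phi_n(x)=(z,w)$, where $w\in Z_{n,i_n}$ is the almost surely unique index maximizing $\langle x,\xi_{(z,w)}\rangle$. Here $\xi_{(z,w)}\in H_{s(n)}$. For $a\in\{a_1,a_2\}$, consider the decreasing sets
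\[G_n(a)=\{x\in X\mid\text{the edge $(\phi_n(x),a)$ is open and }\phi_n(ax)=a\phi_n(x)\},\qquad G_0(a)=X.\]

\emph{Claim.} $\mu(G_{n-1}(a)\setminus G_n(a))\le3\delta_n$.

Both $\phi_{n-1}$ and $G_{n-1}(a)$ are measurable for $\cF(H_{s(1)}\oplus\cdots\oplus H_{s(n-1)})$. So they are independent of $\cF(H_{s(n)})$. Condition on the event that $x\in G_{n-1}(a)$ and $\phi_{n-1}(x)=z$, and put
\[\alpha_w=\langle x,\xi_{(z,w)}\rangle,\qquad\beta_w=\langle ax,\xi_{(az,aw)}\rangle,\qquad w\in Z_{n,i_n}.\]
By \eqref{coefficients}, the pairs $(\alpha_w,\beta_w)$ are independent. Their correlation is $r_{s(n)}$ if the edge $(w,a)$ is open, and $0$ otherwise. If both families attain their maximum at the same $w$, then $\phi_n(x)=(z,w)$ and $\phi_n(ax)=(az,aw)$. So the claim follows from $(*)$.

Thus $G(a)=\bigcap_nG_n(a)$ has measure at least $3/4$. Let $\cS$ be the subrelation on $Y=X$ generated by the restrictions of $a_1$ to $G(a_1)$ and of $a_2$ to $G(a_2)$. The action is free, so these two maps form a treeing, of cost at least $3/2$. A treeing realizes the cost of its relation, and a hyperfinite relation has cost at most $1$ (\cite{Ga00}). Hence $\cS$ is not hyperfinite.

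For almost every $x\in Y_g$, the reduced word of $g$ follows edges of this treeing. So $g$ is readable from $\phi_n(x)$, and $\phi_n(gx)=g\phi_n(x)$. By \eqref{coefficients},
\[\langle\pi_\cT(g)\xi_{\phi_n(x)},\xi_{\phi_n(gx)}\rangle=r_{s(n)}^{|g|}\to1.\]
The rank one projections onto $\R\xi_{\phi_n(x)}$ therefore form a Reiter sequence along $\cS$. By Theorem A, the relation $\cR_{\pi_\cT}$ is not solidly ergodic.
\end{proof}

\subsection{Proof of Theorem C}

We first check that solid ergodicity is a coanalytic condition. The Gaussian actions of representations on $\ell^2_\R$ are all defined on the same space $(X,\mu)$, and they depend continuously on $\pi$. For a faithful $\pi$, a subrelation is the same thing as a family $(Y_g)_{g\in\Gamma}$ in the measure algebra such that
\[\mu(Y_e)>0,\qquad Y_g\subset Y_e,\qquad gY_g=Y_{g^{-1}},\qquad Y_g\cap g^{-1}Y_h\subset Y_{hg}.\]
These are Borel conditions on the pair $(\pi,(Y_g))$. For a fixed density $T$, the quantities $d_g(T)$ and $\int_{Y_e}(1-\Tr T)$ are continuous in this pair. The existence of a Reiter sequence can be tested on a countable $L^1$-dense set of densities. So ``$\pi$ is amenable along $\cS$'' and ``$\lambda$ is amenable along $\cS$'' are both Borel conditions. By Lemma \ref{tempered}, the second one means that $\cS$ is hyperfinite. Theorem A now exhibits the set of $\pi$ for which $\cR_\pi$ is not solidly ergodic as the projection of a Borel set.

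The set $\mathrm{WF}$ of well-founded trees is complete coanalytic (\cite[27.1]{Ke}). By Proposition \ref{reduction}, the continuous map $\cT\mapsto\pi_\cT$ reduces it to solid ergodicity. This proves the first assertion.

Finally, let $\mathcal A$ be the set of trees $\cT$ such that $\pi_\cT$ has a tempered tensor power. It is Borel, because temperedness of $\rho$ is the closed condition that $\|\rho(f)\|\le\|\lambda(f)\|$ for all $f\in\C\Gamma$. Let $\mathcal B$ be the set of trees $\cT$ such that $\pi_\cT$ is non-amenable along the orbit relation of every finitely generated non-amenable subgroup. There are countably many such subgroups, so $\mathcal B$ is Borel too. These orbit relations are not hyperfinite, since the action is free. Theorems A and B and Proposition \ref{reduction} therefore give
\[\mathcal A\subset\mathrm{WF}\subset\mathcal B.\]
Both inclusions are strict, because $\mathrm{WF}$ is not Borel. A tree in $\mathrm{WF}\setminus\mathcal A$ provides $\pi_1$. For a tree in $\mathcal B\setminus\mathrm{WF}$, every finitely generated non-amenable subgroup acts ergodically, by mixing, and hence strongly ergodically, by Theorem A(1). Every non-amenable subgroup contains such a subgroup, so this tree provides $\pi_2$. \qed

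\end{document}
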